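\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rh}{\mathcal{RH}}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\sli}{\mathrm{sl}}
\newcommand{\psl}{p_{\mathrm{sl}}}
\newcommand{\posc}{p_{\mathrm{osc}}}
\newcommand{\vare}{\varepsilon}

\title{Critical exponents for weighted BMO-estimates\\
of backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

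\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the exact range of $p$ in which the conditional $L_p$-variation of
the solution of a quadratic or sub-quadratic BSDE is controlled by the weights
of Geiss and Ylinen. The critical exponent is computed in terms of the sliceable
numbers of $|Z|^\theta$ and, for bounded solutions, in terms of the oscillation
of $Y$. The estimates fail at the critical exponents, even for deterministic
generators. For bounded solutions we also find exactly which powers of the
weight are admissible below the critical exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion, and let $(Y,Z)$ solve the scalar
backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
 Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,\qquad t\in[0,T].
\end{equation}
The generator $f$ is predictable, and for some $L_y,L_z\ge0$ and
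$\theta\in[0,1]$ it satisfies
\begin{enumerate}
\item[(C1)] $|f(r,y,z)-f(r,y',z')|\le L_y|y-y'|+L_z(1+|z|+|z'|)^\theta|z-z'|$.
\end{enumerate}
This covers the Lipschitz equations of \cite{PP,BDHPS} and quadratic equations
as in \cite{Kob,Mor}. We ask for which $p$ the conditional $L_p$-norms of
$Y_t-Y_s$ and $(\int_s^t|Z_r|^2dr)^{1/2}$ are controlled by the sensitivity of
the data $(\xi,f)$ to the increments of $W$ on $(s,t]$.

Geiss and Ylinen proved such estimates in \cite{GY-mem}, and their conditional
form in \cite[Theorem 3.7]{GY}. They assume that $|Z|^\theta$ belongs to BMO,
with sliceable numbers bounded by a sequence $s_N\downarrow s_\infty$, and that
$p\ge2$. If $L_zs_\infty>0$, then they also need $p>p_{\rm(C4)}$. This threshold
comes from Kazamaki's criterion for the reverse H\"older inequality \cite{Kaz}
and satisfies $p_{\rm(C4)}\ge 2\exp(8L_z^2s_\infty^2+4\sqrt2L_zs_\infty)-1$.
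Thresholds of the same origin occur in the stability estimates of
\cite{AIR,BC,BE}, and the criterion remains the usual tool, see for example
\cite[Lemma 3.3]{CFX}. Decoupling has since been applied to SDEs and to Lipschitz
forward-backward systems \cite{GZ,Zhou}. We know of no work that identifies the
correct threshold.

Throughout, $q:=p/(p-1)$. Put
\begin{equation}\label{eq:functions}
\begin{gathered}
 \Lambda(p):=\log p-1+\frac1p,\qquad
 \kappa_\theta:=4^\theta\max\Big\{\frac12,\frac1{(1+\theta)^2}\Big\},\\
 \Theta(p):=\frac1{\sqrt{1+8q}}\,
 \log\frac{1+2q+\sqrt{1+8q}}{1+2q-\sqrt{1+8q}}.
\end{gathered}
\end{equation}
Our main results are the following.
\begin{itemize}
\item[--] \textsc{Theorem \ref{thm:main}} gives the weighted BMO-estimates for
 all $p>1$ with $\Lambda(p)>\kappa_\theta L_z^2s_\infty^2$. The weights need not
 be supermartingales, and the generator is only tested along the solution.
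\item[--] \textsc{Theorem \ref{thm:bounded}} concerns $\theta=1$ and solutions
 for which $Y$ stays in an interval of length $D$. The estimates hold for
 $p>\posc:=\Theta^{-1}(L_zD)$. For $p\le\posc$ they hold with the weight raised
 to any power $\alpha\in(0,p/\posc)$.
\item[--] \textsc{Theorem \ref{thm:sharp}} shows that the estimates fail for all
 remaining $p$ and $\alpha$, including the endpoints.
\end{itemize}
For example, let $\theta=1$ and $p=2$. Then \cite{GY} requires
$L_zs_\infty<0.0174\ldots$, while the exact conditions are
$L_zs_\infty<0.3107\ldots$ and $L_zD<0.568\ldots$, respectively. In particular,
a bounded terminal value and a deterministic generator do not guarantee the
$L_2$-estimate. For large $L_zD$ one has $\posc\sim e^{3L_zD}/9$. In contrast,
the usual bounds for $\|Z\|_\bmo$ are exponential in $L_z\|Y\|_\infty$, and so
lead to a doubly exponential threshold.

The proofs have three steps.
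\begin{itemize}
\item[--] \textsc{Step} 1: We prove reverse H\"older inequalities with optimal
 exponents.
\item[--] \textsc{Step} 2: We linearize the difference between the BSDE and its
 decoupled copy without losing a constant factor. For bounded solutions this is
 done along a path of BSDEs that joins the two.
\item[--] \textsc{Step} 3: We build extremal solutions from the drawdown of a
 Brownian motion with drift.
\end{itemize}

\noindent\underline{Relation to \cite{GY,GY-mem}:}
The weights, the sliceable numbers, the decoupling, and the idea of comparing
the two equations as BSDEs driven by a $2d$-dimensional Brownian motion are
taken from these works. Lemma \ref{lem:linear} is a version of the linear
estimates in \cite{AIR,BC,BE,GY-mem}. For $\theta=0$ the extension to $1<p<2$ is
routine in view of \cite{BDHPS}. The new part is the exact range for $\theta>0$.

\medskip
\noindent\underline{Relation to \cite{Vas}:}
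The number $\frac12\|b\|_\bmo^2$ is the logarithm of the
$A_\infty$-characteristic of the stochastic exponential of $b$. For weights on
an interval the optimal reverse H\"older exponent was found by Vasyunin.
Proposition \ref{prop:rh} is the martingale counterpart, and we claim no novelty
for its exponent. Its proof and our examples use processes and stopping times of
the type introduced in \cite{AY,Tay}. Lemma \ref{lem:rh-bounded} is a Lyapunov
function argument, a common device for quadratic BSDEs (cf.\ \cite{XZ}), with
the function chosen optimally.

\medskip
Section \ref{sec:results} states the results. Section \ref{sec:tools} contains
the reverse H\"older and stability estimates, which are combined with decoupling
in Section \ref{sec:proofs}. The counterexamples are in Section
\ref{sec:sharp}, and the Appendix proves an elementary inequality.

\section{Preliminaries}\label{sec:prelim}

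We use the augmented filtration $(\cF_r)_{r\in[0,T]}$ of $W$. A solution of
\eqref{eq:bsde} consists of a continuous adapted $Y$ and a predictable $Z$ for
which the integrals exist and the equation holds almost surely. The letters
$c,C$ denote positive constants that may change from line to line. For stopping
times $\tau\le\sigma$ let $\E_\tau:=\E(\,\cdot\,|\cF_\tau)$ and
\[
 \|X\|_{p|\tau}:=(\E_\tau|X|^p)^{1/p},\quad
 S_\tau^\sigma(Z):=\Big(\int_\tau^\sigma|Z_r|^2dr\Big)^{1/2},\quad
 \cE(b)_{\tau,\sigma}:=e^{\int_\tau^\sigma b\,dW-\frac12\int_\tau^\sigma|b|^2dr}.
\]
For predictable $b$ we set
\[
 \|b\|_\bmo:=\sup_\tau\big\|\|S_\tau^T(b)\|_{2|\tau}\big\|_\infty,\qquad
 \rh_q(b):=\sup_\tau\big\|\|\cE(b)_{\tau,T}\|_{q|\tau}\big\|_\infty.
\]
In the first supremum deterministic times suffice. The \emph{sliceable number}
$\sli_N(b)$ is the infimum of $\max_j\|b1_{(\tau_{j-1},\tau_j]}\|_\bmo$ over all
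stopping times $0=\tau_0\le\dots\le\tau_N=T$.

Besides the Burkholder--Davis--Gundy (BDG) inequalities we use the following
facts.
\begin{enumerate}[(F1)]
\item If $b\in\bmo$, then $\cE(b)_{0,\cdot}$ is a martingale and
 $\E_\tau S_\tau^T(b)^{2n}\le n!\,\|b\|_\bmo^{2n}$ for $n\ge1$. In particular,
 $\E_\tau\exp(S_\tau^T(b)^2)\le2$ if $\|b\|_\bmo^2\le\frac12$
 \cite[Chapter 2]{Kaz}.
\item For $p\ge1$ one has
 $\|\int_0^T|b||V|dr\|_p\le\sqrt{2p}\,\|b\|_\bmo\|S_0^T(V)\|_p$
 \cite[Corollary 5.19]{GY-mem}. The conditional version follows on replacing $V$
 by $1_A1_{(\tau,\sigma]}V$ with $A\in\cF_\tau$.
\item Suppose that $\xi$ is bounded, that $\int_0^T|f(r,0,0)|dr\le K$, and that
 \begin{equation}\label{eq:Q}
  |f(r,y,z)-f(r,y',z')|\le K|y-y'|+\big(K+L(|z|+|z'|)\big)|z-z'|.
 \end{equation}
 Then \eqref{eq:bsde} has exactly one solution with bounded $Y$, and
 $\|Y\|_\infty+\|Z\|_\bmo$ is bounded in terms of $(T,K,L,\|\xi\|_\infty)$
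 \cite{Kob,Mor}. (Adding $\int_0^\cdot f(r,0,0)dr$ to $Y$ reduces this to the
 case of bounded $f(\cdot,0,0)$.)
\end{enumerate}

\paragraph{Decoupling.}
Let $\widetilde W$ be an independent copy of $W$, defined on the product space.
For $0\le u<t\le T$ let $W^{(u,t]}$ have the increments of $\widetilde W$ on
$(u,t]$ and those of $W$ elsewhere. If $X$ is a functional of $W$, then
$X^{(u,t]}$ is the same functional of $W^{(u,t]}$. The decoupled pair
$(Y^{(u,t]},Z^{(u,t]})$ solves the BSDE driven by $W^{(u,t]}$ with data
$(\xi^{(u,t]},f^{(u,t]})$, and $f^{(u,t]}$ satisfies (C1); see
\cite[Theorem 3.3 and Remark 3.4]{GY-mem}. Both $W$ and $W^{(u,t]}$ are Brownian
motions in the filtration of $(W,\widetilde W)$. Hence BMO-norms and slicings
carry over to this filtration, which we use on the product space.

\paragraph{The functions $\Lambda$ and $\Theta$.}
Both are smooth increasing bijections of $(1,\infty)$ onto $(0,\infty)$. For
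$\Theta$, write $\Theta(p)=\frac2{1+2q}\frac{\operatorname{artanh}y}{y}$, where
$y=\sqrt{1+8q}/(1+2q)$ decreases in $q$. We put
$\Lambda^{-1}(0)=\Theta^{-1}(0)=1$.

For $\nu\in\{-\frac12,\frac12\}$ let $\psi=\psi_{\nu,p}$ solve
\begin{equation}\label{eq:psi}
 \tfrac12\psi''-(q+\nu)\psi'+\tfrac12q(q-1)\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\end{equation}
The characteristic roots $r_\pm=q+\nu\pm\sqrt{(q+\nu)^2-q(q-1)}$ are positive,
and
\[
 \psi(x)=\frac{r_+e^{r_-x}-r_-e^{r_+x}}{r_+-r_-}.
\]
So $\psi$ decreases strictly on $[0,\infty)$ and vanishes at
$\ell_\nu(p):=\log(r_+/r_-)/(r_+-r_-)$. Inserting the roots gives
\begin{equation}\label{eq:zeros}
 \ell_{-1/2}(p)=\log p,\qquad \ell_{1/2}(p)=\Theta(p).
\end{equation}

\section{Weighted BMO-estimates for BSDEs}\label{sec:results}

\subsection{BSDEs with a fractional BMO-condition}

Let $p\in(1,\infty)$ and $0\le s<t\le T$. In addition to (C1) we consider:
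\begin{enumerate}
\item[(C2)] $\int_0^T|f(r,0,0)|dr\in L_p$.
\item[(C3)] $S_0^T(Z)\in L_p$.
\item[(C4)] $\sli_N(|Z|^\theta)\le s_N<\infty$ for all $N\ge1$, where
 $s_N\downarrow s_\infty$.
\item[(W)] $(w_u)_{u\in[s,t]}$ is non-negative, adapted and right-continuous,
 and $\|\Gamma_{u,t}\|_{p|u}\le w_u$ for all $u\in[s,t)$, where
 \[
  \Gamma_{u,t}:=|\xi-\xi^{(u,t]}|
  +\int_u^T|f(r,Y_r,Z_r)-f^{(u,t]}(r,Y_r,Z_r)|\,dr.
 \]
\end{enumerate}
Conditions (C1)--(C4) are those of \cite{GY}. If $w^\xi$ and $w^f$ are weights as
in \cite[Assumption 3.5]{GY}, then $w=2(w^\xi+w^f)$ satisfies (W), by
\cite[Remark 5.2]{GY}. For the process $Y$ we need the additional weight
\[
 \bar w_\tau:=\Big\|\int_\tau^t|f(r,0,0)|dr\Big\|_{p|\tau}
 +L_y(t-\tau)\Big\||\xi|+\int_\tau^T|f(r,0,0)|dr\Big\|_{p|\tau}.
\]
Up to a constant, it is dominated by the weight for $Y$ in
\cite[Theorem 3.7]{GY}.

\begin{theorem}\label{thm:main}
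Assume {\rm(C1)--(C4)} and {\rm(W)} for some $\theta\in[0,1]$ and
\[
 p>\psl:=\Lambda^{-1}(\kappa_\theta L_z^2s_\infty^2).
\]
Then there is a $c>0$, depending only on $(T,p,\theta,L_y,L_z,(s_N)_N)$, such
that for all stopping times $\tau:\Omega\to[s,t]$,
\begin{align}
 \|S_\tau^t(Z)\|_{p|\tau}&\le c\,w_\tau,\label{eq:Z}\\
 \Big\|\sup_{u\in[\tau,t]}|Y_u-Y_\tau|\Big\|_{p|\tau}
 &\le c\,(w_\tau+\bar w_\tau).\label{eq:Y}
\end{align}
\end{theorem}

\begin{remark}
If $L_zs_\infty=0$, then every $p>1$ is allowed. If $x:=2\sqrt2L_zs_\infty>0$,
then the threshold $p=p_{\rm(C4)}$ of \cite{GY} solves
$x^2+2x=q^{-2}\log\frac{p+1}2$. Since $\kappa_\theta\le2$, for this $p$ we have
\[
 \kappa_\theta L_z^2s_\infty^2\le\frac{x^2}4<\frac{\log p}{4q^2}
 =\sum_{n\ge3}\frac{q^{-n}}{4(n-2)}\le\sum_{n\ge2}\frac{q^{-n}}n=\Lambda(p).
\]
Thus $\psl<p_{\rm(C4)}$ in every case. Moreover,
$\psl<\exp(1+\kappa_\theta L_z^2s_\infty^2)$. The two branches of
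$\kappa_\theta$ meet at $\theta=\sqrt2-1$, and they require different extremal
examples.
\end{remark}

\subsection{Quadratic BSDEs with bounded solutions}

Here we replace (C2)--(C4) by
\begin{enumerate}
\item[(B)] $\int_0^T|f(r,0,0)|dr\le K$, and $Y$ takes its values in a
 deterministic closed interval $I\subseteq[-K,K]$ of length $D$.
\end{enumerate}

\begin{theorem}\label{thm:bounded}
Assume {\rm(C1)} with $\theta=1$, {\rm(B)}, and {\rm(W)}. Let
$\posc:=\Theta^{-1}(L_zD)$.
\begin{enumerate}[{\rm(i)}]
\item If $p>\posc$, then \eqref{eq:Z} and \eqref{eq:Y} hold.
\item If $1<p\le\posc$ and $0<\alpha<p/\posc$, then \eqref{eq:Z} and
 \eqref{eq:Y} hold with $w_\tau^\alpha$ in place of $w_\tau$, and with
 $\|\int_\tau^t|f(r,0,0)|dr\|_{p|\tau}+L_y(t-\tau)$ in place of $\bar w_\tau$.
\end{enumerate}
The constants depend only on $(T,p,L_y,L_z,K,D)$ and, in {\rm(ii)}, on $\alpha$.
\end{theorem}

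Condition (B) can be checked on the data. By linearization and Girsanov's
theorem, the bounded solution satisfies
$|Y|\le e^{L_yT}(\|\xi\|_\infty+\|\int_0^T|f(r,0,0)|dr\|_\infty)$. If
$f(r,y,0)\equiv0$, then one can take
$D=\operatorname{ess\,sup}\xi-\operatorname{ess\,inf}\xi$.

\subsection{Sharpness and tail estimates}

\begin{definition}\label{def:fail}
Suppose that $f(\cdot,0,0)=0$. A solution is \emph{$(p,\alpha)$-irregular} if
there are times $s<t_n$, sets $A_n\in\cF_s$ of positive measure, and an
$\cF_s$-measurable $w\in L_p$ such that the constant process $w$ satisfies (W) on
every $[s,t_n]$, and
\[
 \min\big\{\|S_s^{t_n}(Z)\|_{p|s},\,|Y_{t_n}-Y_s|\big\}
 \ge n\big[w^\alpha+(t_n-s)(1+\|\xi\|_{p|s})\big]
 \quad\text{on }A_n,\qquad n\ge1.
\]
\end{definition}

For such a solution, neither \eqref{eq:Z} nor \eqref{eq:Y} holds with
$w^\alpha$ in place of $w$ and a constant independent of the time interval.

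\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $T,L_z>0$.
\begin{enumerate}[{\rm(i)}]
\item Let $\theta\in(0,1]$, $\gamma>0$, and
 $1<p\le\Lambda^{-1}(\kappa_\theta L_z^2\gamma^2)$. The generator
 $f(z)=\frac{2^\theta L_z}{1+\theta}|z_1|^\theta z_1$ satisfies {\rm(C1)} and has
 a $(p,1)$-irregular solution such that $\||Z|^\theta\|_\bmo\le\gamma$ and
 $\sup_r|Y_r|+S_0^T(Z)$ has moments of all orders.
\item There is a deterministic generator $f(z)$, satisfying $f(0)=0$ and
 {\rm(C1)} with $\theta=1$, with the following property. For all $D>0$,
 $1<p\le\posc$ and $\alpha\ge p/\posc$, it has a $(p,\alpha)$-irregular solution
 with $|Y|\le D/2$.
\end{enumerate}
\end{theorem}

The solution in (i) satisfies (C4) for every sequence $s_N\downarrow\gamma$. So
Theorem \ref{thm:main} cannot be extended to any $p\le\psl$, whatever the
sequence $(s_N)$ is. The weights in the examples also satisfy
\cite[Assumption 3.5]{GY}.

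The John--Nirenberg type estimates of \cite[Theorem 3.8]{GY} extend to the new
ranges by the same argument as there. We take the c\`adl\`ag version of $\bar w$
given by optional projection.

\begin{cor}
In Theorem \ref{thm:main} or Theorem \ref{thm:bounded}{\rm(i)}, assume that $w$
is c\`adl\`ag. Let $(A,\Psi)$ be one of $(Y,w+\bar w)$, $(\int_s^\cdot Z\,dW,w)$,
and $(S_s^\cdot(Z),w)$, and put $A^*:=\sup_{u\in[\tau,t]}|A_u-A_\tau|$. Then
\[
 \P\big(A^*>c(\lambda+c_0\mu\nu)\,\big|\,B\big)
 \le e^{1-\mu}\,\P(A^*>c\lambda\,|\,B)
 +c_0\,\P\Big(\sup_{u\in[\tau,t]}\Psi_u>\nu\,\Big|\,B\Big)
\]
for all $\lambda,\mu,\nu>0$, stopping times $\tau:\Omega\to[s,t]$, and
$B\in\cF_\tau$ of positive measure. Here $c_0$ is absolute, and $c$ depends on
the parameters named in the respective theorem.
\end{cor}

\begin{proof}
By \cite[Theorem 1]{Gei}, the inequality holds for continuous adapted $A$ and
positive c\`adl\`ag adapted $\Psi$ as soon as
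$\P(|A_t-A_\tau|>c\nu\,|\,B)\le\frac13+\P(\sup_{[\tau,t]}\Psi>\nu\,|\,B)$ for all
$\nu,\tau,B$. For a suitable $c$ this follows from \eqref{eq:Z}, \eqref{eq:Y},
BDG, and Chebyshev's inequality. Apply it to $\Psi\vee\vare$ and let
$\vare\to0$.
\end{proof}

\section{Reverse H\"older inequalities and stability}\label{sec:tools}

The constants in this section do not depend on the dimension of the Brownian
motion. The conjugate exponent of $p_1$ is denoted by $q_1$.

\subsection{Reverse H\"older inequalities}

\begin{proposition}\label{prop:rh}
If $a:=\frac12\|b\|_\bmo^2<\Lambda(p)$, then
$\rh_q(b)^q\le\dfrac{(p-1)^2}{p(\Lambda(p)-a)}$.
\end{proposition}

\begin{proof}
For $r\ge\tau$ let $\rho_r:=\cE(b)_{\tau,r}$,
$\rho_r^*:=\max_{[\tau,r]}\rho$, and
$x_r:=\frac12\E_r\int_r^T|b|^2du\in[0,a]$. Then $M:=\log\rho-x$ is a continuous
martingale. With $k:=1+\frac1q+a$ define
\[
 H:=p(\rho^*)^{q-1}\rho-(\rho^*)^q(M-\log\rho^*+k).
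\]
The process $\rho^*$ increases only where $\rho=\rho^*$, and there
$M-\log\rho^*=-x$. So the finite variation part of $dH$ is
\[
 (\rho^*)^{q-1}\big[p(q-1)+qx-qk+1\big]d\rho^*=q(\rho^*)^{q-1}(x-a)\,d\rho^*\le0.
\]
With $y:=\rho/\rho^*$ we have $py-\log y\ge1+\log p$, and hence
\[
 H=(\rho^*)^q(py-\log y+x-k)\ge(\rho^*)^q(\Lambda(p)-a).
\]
Thus $H$ is a positive supermartingale. It starts from
$H_\tau=p+x_\tau-k\le(p-1)^2/p$, which proves the claim.
\end{proof}

\begin{cor}\label{cor:rh}
Let $\sli_N(e),\sli_N(e')\le s_N\downarrow s_\infty$, let
$L^2s_\infty^2<\Lambda(p)$, and assume that $|b|\le K+L\sqrt{|e|^2+|e'|^2}$. Then
$\|b\|_\bmo+\rh_q(b)$ is bounded in terms of $(T,p,K,L,(s_N)_N)$.
\end{cor}

\begin{proof}
Choose $N$, $\bar s>s_N$ and $\Delta>0$ with
$\frac12(K\sqrt\Delta+\sqrt2L\bar s)^2<\Lambda(p)$. Take slicings of $e$ and $e'$
into $N$ pieces of norm at most $\bar s$, and a deterministic grid of mesh at
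most $\Delta$. Arrange all these times in increasing order as stopping times
$\sigma_j$. Each $(\sigma_{j-1},\sigma_j]$ lies in one piece of each slicing, and
this piece is known at time $\sigma_{j-1}$. Therefore
$\|b1_{(\sigma_{j-1},\sigma_j]}\|_\bmo\le K\sqrt\Delta+\sqrt2L\bar s$. Apply
Proposition \ref{prop:rh} to each piece, and condition successively at the times
$\tau\vee\sigma_j$.
\end{proof}

\begin{lemma}\label{lem:rh-bounded}
Let $LD<\Theta(p)$ and $K>0$. There are $\vare,C>0$, depending only on
$(T,p,K,L,D)$, with the following property. Assume that $dX=a\,dr+Z\,dW$, that
$X$ stays in an interval of length $D$, and that
\[
 |a|\le\beta+K|Z|+L|Z|^2,\qquad |b|\le K+2L|Z|+e,
\]
where $\beta,e\ge0$, $\int_0^T\beta\,dr\le K$, and $\|e\|_\bmo\le\vare$. Then
$\rh_q(b)\le C$.
\end{lemma}

\begin{proof}
We may assume that $|X|\le D/2$. Choose $L_1>L$ and $p_1\in(1,p)$ with
$L_1D<\Theta(p_1)$, and let $\phi(x):=\psi_{1/2,p_1}(2L_1|x|)$. By
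\eqref{eq:psi} and \eqref{eq:zeros}, $\phi$ is of class $C^2$, is bounded away
from zero on $[-D/2,D/2]$, and satisfies
\begin{equation}\label{eq:phi}
 \tfrac12\phi''+(1+2q_1)L_1|\phi'|+2q_1(q_1-1)L_1^2\phi=0.
\end{equation}
With $\zeta:=1+\beta+e^2$, Young's inequality gives
\[
 |a|\le L_1|Z|^2+C\zeta,\qquad |b||Z|\le2L_1|Z|^2+C\zeta,\qquad
 |b|^2\le4L_1^2|Z|^2+C\zeta.
\]
Let $\rho_r:=\cE(b)_{\tau,r}$. The drift of $\phi(X)\rho^{q_1}$, divided by
$\rho^{q_1}$, equals
\[
 \tfrac12\phi''|Z|^2+\phi'\,(a+q_1b\cdot Z)+\tfrac12q_1(q_1-1)|b|^2\phi.
\]
By \eqref{eq:phi} this is at most $C_1\zeta\phi(X)$. So
$\phi(X)\rho^{q_1}\exp(-C_1\int_\tau^\cdot\zeta\,dr)$ is a positive
supermartingale, and $\E_\tau[\rho_T^{q_1}\exp(-C_1\int_\tau^Te^2dr)]\le C$.
Since $q_1>q$, H\"older's inequality yields
\[
 \E_\tau\rho_T^q\le C\Big(\E_\tau\exp\Big(\frac{C_1q}{q_1-q}
 \int_\tau^Te^2dr\Big)\Big)^{1-q/q_1}.
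\]
For small $\vare$ the last expectation is at most $2$, by (F1).
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:linear}
Let $1<p_1<p$, $|a|\le K$, and $\|b\|_\bmo+\rh_{q_1}(b)\le K$. Assume that
$dU=-(aU+b\cdot V+h)\,dr+V\,dW$ on $[\tau,T]$, and that
$U^*:=\sup_{[\tau,T]}|U|\in L_p$. Then, with $C=C(T,p,p_1,K)$,
\[
 \|U^*+S_\tau^T(V)\|_{p|\tau}\le C\Big\||U_T|+\int_\tau^T|h|\,dr\Big\|_{p|\tau}.
\]
\end{lemma}

\begin{proof}
Put $G:=|U_T|+\int_\tau^T|h|dr$. We may multiply the equation by $1_A$ for any
$A\in\cF_\tau$, so it suffices to prove the unconditional estimate for
$G\in L_p$. Let $d\mathbb Q:=\cE(b)_{0,T}\,d\P$. The process
$e^{\int_\tau^r a}U_r+\int_\tau^re^{\int_\tau^u a}h_u\,du$ is a local
$\mathbb Q$-martingale. It is dominated by $C(U^*+G)$, which belongs to
$L_p(\P)\subseteq L_1(\mathbb Q)$. Hence, for $r\ge\tau$,
\[
 |U_r|\le e^{KT}\E_r[\cE(b)_{r,T}G]\le C(\E_rG^{p_1})^{1/p_1},
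\]
and Doob's inequality gives $\|U^*\|_p\le C\|G\|_p$.

Let $\sigma$ be a stopping time for which $S:=S_\tau^\sigma(V)$ is bounded.
It\^o's formula for $U^2$ gives
\[
 S^2\le C(U^*)^2+2U^*G+2U^*\int_\tau^\sigma|b||V|dr
 +2\Big|\int_\tau^\sigma UV\,dW\Big|.
\]
Take the power $p/2$ and expectations. By the Cauchy--Schwarz inequality, (F2)
and BDG, $\|S\|_p^p\le C(\|G\|_p^p+\|G\|_p^{p/2}\|S\|_p^{p/2})$. So
$\|S\|_p\le C\|G\|_p$, and we let $\sigma\uparrow T$.
\end{proof}

Linearizing the difference of two quadratic BSDEs gives a coefficient of size
$L(|Z^0|+|Z^1|)$, whereas Lemma \ref{lem:rh-bounded} allows only one process
$Z$. We therefore join the two equations by a path of BSDEs whose neighbouring
members are close in BMO.

\begin{theorem}\label{thm:stability}
For $i=0,1$ let $f^i$ satisfy the assumptions of {\rm(F3)}, and let $(Y^i,Z^i)$
be a solution for $f^i$. Assume that $Y^0$ and $Y^1$ stay in the same closed
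interval $I\subseteq[-K,K]$ of length $D$, and that $LD<\Theta(p)$. Put
$h_r:=|f^1-f^0|(r,Y_r^1,Z_r^1)$. Then, for all stopping times $\tau$,
\[
 \Big\|\sup_{[\tau,T]}|Y^1-Y^0|+S_\tau^T(Z^1-Z^0)\Big\|_{p|\tau}
 \le C\Big\||Y_T^1-Y_T^0|+\int_\tau^Th_r\,dr\Big\|_{p|\tau},
\]
where $C=C(T,p,K,L,D)$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Slicing.} Compose $f^i$ in the $y$-variable with the projection
onto $I$. This changes neither the solutions nor $h$, and afterwards
\[
 |f^i(r,y,0)|\le\beta_r:=|f^0(r,0,0)|+|f^1(r,0,0)|+K^2
\]
(with the original generators on the right). Choose $p_1\in(1,p)$ and $\eta>0$
with $L(D+2\eta)<\Theta(p_1)$. Stopping times split $[\tau,T]$ into a bounded
number of intervals $J=(\sigma,\sigma']$ with $\int_J\beta\,dr\le\eta$. By
backward induction it suffices to prove the estimate on one such interval,
conditionally on $\cF_\sigma$ and with $T$ replaced by $\sigma'$.

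\smallskip
\textbf{Step 2: The path.} For $\lambda\in[0,1]$ define
\[
 F^\lambda(r,y,z):=1_J(r)\operatorname{median}\big\{f^0(r,y,z)-\lambda h_r,\
 f^1(r,y,z),\ f^0(r,y,z)+\lambda h_r\big\}.
\]
The median is $1$-Lipschitz for the maximum norm. So $F^\lambda$ satisfies
\eqref{eq:Q}, and $|F^\lambda-F^\mu|\le|\lambda-\mu|h1_J$. On $J$ it lies between
$f^0$ and $f^1$, so that $|F^\lambda(r,y,0)|\le\beta_r1_J(r)$.

Let $(y^\lambda,z^\lambda)$ be the bounded solution with generator $F^\lambda$
and terminal value $(1-\lambda)Y_{\sigma'}^0+\lambda Y_{\sigma'}^1$. On $J$ we
have $F^0=f^0$ and $F^1(r,Y^1_r,Z^1_r)=f^1(r,Y^1_r,Z^1_r)$. By uniqueness,
$(y^i,z^i)=(Y^i,Z^i)$ on $J$ for $i=0,1$. By (F3), the $z^\lambda$ are uniformly
bounded in BMO. Girsanov's theorem removes the drift
$F^\lambda(r,y^\lambda,z^\lambda)-F^\lambda(r,y^\lambda,0)$, and the remaining
drift has total mass at most $\eta$. Hence $y^\lambda$ stays in
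$I+[-\eta,\eta]$.

\smallskip
\textbf{Step 3: Closeness in BMO.} The pair
$(U,V):=(y^\lambda-y^\mu,z^\lambda-z^\mu)$ solves a linear equation as in Lemma
\ref{lem:linear}, with $|a|\le K$, an inhomogeneous term bounded by
$|\lambda-\mu|h1_J$, and
\begin{equation}\label{eq:b-path}
 |b|\le K+L(|z^\lambda|+|z^\mu|)\le K+2L|z^\lambda|+L|V|.
\end{equation}
In particular $\|b\|_\bmo\le C$. Since $\Lambda$ is unbounded, Proposition
\ref{prop:rh} allows us to apply Lemma \ref{lem:linear} with some large exponent
$p_0\ge2$, starting from any time $r$. We have $|U_T|\le|\lambda-\mu|D$ and
$h\le2\beta+2K|Z^1|+2L|Z^1|^2$, so (F1) gives
$\|\int_r^Th\,du\|_{p_0|r}\le C$. It follows that
$\|V\|_\bmo\le C|\lambda-\mu|$.

\smallskip
\textbf{Step 4: Conclusion.} By Step 3 and \eqref{eq:b-path}, there is an integer
$n$, depending only on the parameters, such that Lemma \ref{lem:rh-bounded}
applies whenever $|\lambda-\mu|\le1/n$. Here $X=y^\lambda$, $e=L|V|$, the length
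is $D+2\eta$, and the exponent is $p_1$. So $\rh_{q_1}(b)\le C$, and Lemma
\ref{lem:linear} gives
\[
 \Big\|\sup_{[\sigma,T]}|U|+S_\sigma^T(V)\Big\|_{p|\sigma}
 \le C|\lambda-\mu|\,\Big\||Y_{\sigma'}^1-Y_{\sigma'}^0|
 +\int_Jh\,dr\Big\|_{p|\sigma}.
\]
Now sum over $(\mu,\lambda)=(\frac{j-1}n,\frac jn)$ for $j=1,\dots,n$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bounded}}
\label{sec:proofs}

We begin by sharpening (C1). Subdivide the segment from $z$ to $z'$, apply (C1)
to each part, and pass to the limit. Since $(1+x)^\theta\le1+x^\theta$, this
gives
\[
 |f(r,y,z)-f(r,y,z')|\le L_z|z-z'|
 \Big(1+2^\theta\int_0^1(\lambda|z|+(1-\lambda)|z'|)^\theta d\lambda\Big).
\]
Lemma \ref{lem:means} then yields
\begin{align}
 |f(r,y,z)-f(r,y,z')|
 &\le L_z\Big(1+\sqrt{\kappa_\theta(|z|^{2\theta}+|z'|^{2\theta})}\Big)|z-z'|,
 \label{eq:lip}\\
 |f(r,y,z)-f(r,y,0)|&\le L_z\big(1+\sqrt{\kappa_\theta}\,|z|^\theta\big)|z|.
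 \label{eq:growth}
\end{align}
For $\theta=0$ both bounds are trivial.

Fix $u\in[s,t)$, and mark the objects decoupled on $(u,t]$ by a prime. With
respect to the $2d$-dimensional Brownian motion $(W,\widetilde W)$, the
integrands of $Y$ and $Y'$ are
\[
 \mathbf Z:=(Z,0),\qquad
 \mathbf Z':=(0,Z')1_{(u,t]}+(Z',0)1_{(u,t]^c}.
\]
In particular,
\begin{equation}\label{eq:orth}
 |\mathbf Z-\mathbf Z'|^2=|Z|^2+|Z'|^2\quad\text{on }(u,t].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} Write \eqref{eq:bsde} forward from the constant $Y_0$. By
\eqref{eq:growth}, (C2)--(C4), (F2), BDG and Gronwall's lemma,
$\sup_r|Y_r|\in L_p$. Fix $p_1\in(\psl,p)$.

\smallskip
\textbf{Step 2.} Let $U:=Y-Y'$ and $V:=\mathbf Z-\mathbf Z'$ on $[u,T]$. We claim
that
\begin{equation}\label{eq:key}
 |f'(r,Y',Z)-f'(r,Y',Z')|
 \le L_z\Big(\sqrt2+\sqrt{\kappa_\theta(|Z|^{2\theta}+|Z'|^{2\theta})}\Big)|V|.
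\end{equation}
On $(t,T]$ this is \eqref{eq:lip}. On $(u,t]$ we pass through $z=0$ instead. By
\eqref{eq:growth}, the left-hand side is at most
\[
 L_z(|Z|+|Z'|)+L_z\sqrt{\kappa_\theta}\big(|Z|^\theta|Z|+|Z'|^\theta|Z'|\big),
\]
and \eqref{eq:key} follows from the Cauchy--Schwarz inequality and
\eqref{eq:orth}.

Thus $(U,V)$ solves a linear equation with $|a|\le L_y$, $h=(f-f')(r,Y,Z)$, and
$|b|$ bounded by the factor in front of $|V|$ in \eqref{eq:key}. Corollary
\ref{cor:rh}, with $L=L_z\sqrt{\kappa_\theta}$, $e=|Z|^\theta$ and
$e'=|Z'|^\theta$, bounds $\|b\|_\bmo+\rh_{q_1}(b)$. Lemma \ref{lem:linear} and
\eqref{eq:orth} give
\begin{equation}\label{eq:det}
 \|S_u^t(Z)\|_{p|u}\le C\|\Gamma_{u,t}\|_{p|u}\le Cw_u.
\end{equation}

\smallskip
\textbf{Step 3.} By \eqref{eq:det}, the estimate \eqref{eq:Z} holds for stopping
times with finitely many values. Let $\tau_n\downarrow\tau$ be such times. Then
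$S_{\tau_n}^t(Z)^p\to S_\tau^t(Z)^p$ in $L_1$. By backward martingale convergence
and right-continuity of the filtration,
$\E_{\tau_n}S_{\tau_n}^t(Z)^p\to\E_\tau S_\tau^t(Z)^p$ in $L_1$, and hence almost
surely along a subsequence. Since $w_{\tau_n}\to w_\tau$, we obtain
\eqref{eq:Z}.

\smallskip
\textbf{Step 4.} The equation and \eqref{eq:growth} show that
$\sup_{[\tau,t]}|Y-Y_\tau|$ is at most
\begin{multline}\label{eq:Ysplit}
 \int_\tau^t|f(r,0,0)|dr+L_y(t-\tau)\sup_{[\tau,T]}|Y|\\
 +C\int_\tau^t(1+|Z|^\theta)|Z|\,dr
 +\sup_{u\in[\tau,t]}\Big|\int_\tau^uZ\,dW\Big|.
\end{multline}
By (F2) and BDG, the last two terms have conditional $L_p$-norm at most
$C\|S_\tau^t(Z)\|_{p|\tau}$. For the second term, write
$f(r,Y,Z)=f(r,0,0)+aY+b\cdot Z$ with $|a|\le L_y$ and
$|b|\le L_z(1+\sqrt{\kappa_\theta}|Z|^\theta)$. Corollary \ref{cor:rh} and Lemma
\ref{lem:linear} give
\begin{equation}\label{eq:apriori}
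 \Big\|\sup_{[\tau,T]}|Y|\Big\|_{p|\tau}
 \le C\Big\||\xi|+\int_\tau^T|f(r,0,0)|dr\Big\|_{p|\tau}.
\end{equation}
This proves \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
By (F3) we have $\|Z\|_\bmo\le C$.

(i) For $\mathbf z=(z,\tilde z)\in\R^{2d}$ define
\[
 \mathbf f(r,y,\mathbf z):=f(r,y,z)
 +1_{(u,t]}(r)\big[f(r,y,\tilde z)-f(r,y,0)\big],
\]
and define $\mathbf f'$ from $f'$ in the same way. By the Cauchy--Schwarz and
Minkowski inequalities,
\[
 |\mathbf f(r,y,\mathbf z)-\mathbf f(r,y',\mathbf z')|
 \le3L_y|y-y'|+L_z\big(\sqrt2+|\mathbf z|+|\mathbf z'|\big)|\mathbf z-\mathbf z'|,
\]
and likewise for $\mathbf f'$. So \eqref{eq:Q} holds with $L=L_z$ and a larger
$K$. The pairs $(Y,\mathbf Z)$ and $(Y',\mathbf Z')$ are solutions for
$\mathbf f$ and $\mathbf f'$, both $Y$ and $Y'$ stay in $I$, and
$(\mathbf f-\mathbf f')(r,Y,\mathbf Z)=(f-f')(r,Y,Z)$. Theorem
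\ref{thm:stability} and \eqref{eq:orth} now give \eqref{eq:det}.

Steps 3 and 4 above apply with one change. For \eqref{eq:apriori} we have
$|b|\le L_z(1+|Z|)$, and we use Lemma \ref{lem:rh-bounded}, with $X=Y$ and
$p_1\in(\posc,p)$, in place of Corollary \ref{cor:rh}.

(ii) Choose $p_2>\posc$ with $\alpha<p/p_2$, and define $p_3<\infty$ by
$\frac1{p_2}=\frac\alpha p+\frac{1-\alpha}{p_3}$. We have
$\Gamma_{u,t}\le C(1+S_u^T(Z)^2)$, so $\|\Gamma_{u,t}\|_{p_3|u}\le C$ by (F1).
The first inequality of \eqref{eq:det} for $p_2$ and H\"older's inequality give
\[
 \|S_u^t(Z)\|_{p|u}\le C\|\Gamma_{u,t}\|_{p_2|u}
 \le C\|\Gamma_{u,t}\|_{p|u}^\alpha\le Cw_u^\alpha.
\]
Conclude as before, using $|Y|\le K$ in \eqref{eq:Ysplit}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We use only the first coordinate of $W$, so we may take $d=1$. We write $L=L_z$,
$f=g(z)$ with $g(0)=0$, and $t_0:=T/2$. All solutions are constructed forward in
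time from $dY=-g(Z)\,dr+Z\,dW$, and we then set $\xi:=Y_T$.

\subsection{Reduction to pairs of solutions}

A \emph{pair with gap $\delta>0$} consists of two solutions $(Y^\pm,Z^\pm)$ on
$[t_0,T]$ with $Y_{t_0}^\pm=\pm\delta$, where $Z^\pm$ are bounded and depend only
on the increments of $W$ after $t_0$. If $\theta=1$, we also require
$\delta\le1/(8L)$. The \emph{defect} of the pair is
$\omega:=\|Y_T^+-Y_T^-\|_p$.

\begin{lemma}\label{lem:glue}
Let $g$ satisfy {\rm(C1)}, and assume that there is a sequence of pairs with
$\omega_n^\alpha/\delta_n\to0$. Then there is a $(p,\alpha)$-irregular solution
for which $\sup_r|Y_r|+S_0^T(Z)$ has moments of all orders. Moreover:
\begin{enumerate}[{\rm(a)}]
\item If all pairs satisfy $|Y^\pm|\le D/2$, then $|Y|\le D/2$.
\item If all pairs satisfy
 $\||Z^\pm|^\theta\|_\bmo^2+2\delta^21_{\{\theta=1\}}<\gamma^2$, then we can
 achieve $\||Z|^\theta\|_\bmo\le\gamma$.
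\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\omega_n^\alpha\le\delta_n/(12n)$. Let
$s:=T/4$, and let $A_n\in\cF_s$ be disjoint sets of positive measure. Put
$Y=Z=0$ on $[0,s]$, and also on $[s,T]$ outside $\bigcup_nA_n$.

On $A_n$ we use the $n$-th pair and write $\delta=\delta_n$. Choose
$t_n\in(s,t_0)$ with
$(t_n-s)(1+\|Y_T^+\|_p+\|Y_T^-\|_p)\le\delta/(12n)$. Choose $z_0\ge1$ such that
$2\delta|g(z)|\le z^2/2$ for $z\ge z_0$. This is possible because either
$\theta<1$ or $\delta\le1/(8L)$. Starting at time $s$, let
$Z_r:=z_0\sqrt{T/(t_n-r)}$ until the first time $\sigma$ at which $|Y|=\delta$.

Up to $\sigma$, the drift of $Y^2$ lies between $\frac12Z^2$ and $\frac32Z^2$.
Therefore $\E_r\int_{r\wedge\sigma}^{\sigma}Z^2du\le2\delta^2$ for $r\ge s$. In
particular $\sigma<t_n$ almost surely, since $\int_s^{t_n}(t_n-r)^{-1}dr=\infty$.
For $S:=S_s^\sigma(Z)$ we also get $\E_sS^2\ge\frac23\delta^2$ and, by (F1),
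$\E_sS^4\le8\delta^4$. H\"older's inequality gives
\[
 \E_sS\ge(\E_sS^2)^{3/2}(\E_sS^4)^{-1/2}\ge\delta/6.
\]
Put $Z=0$ on $(\sigma,t_0]$. After $t_0$, follow $(Y^\pm,Z^\pm)$ on the event
$\{Y_{t_0}=\pm\delta\}$.

Decoupling on a subinterval of $(s,t_0]$ changes neither $A_n$ nor $Y_T^\pm$. So
$\Gamma_{u,t}\le|Y_T^+-Y_T^-|$ on $A_n$ for $s\le u<t\le t_0$, and the right-hand
side is independent of $\cF_u$. Hence $w:=\sum_n\omega_n1_{A_n}$ satisfies (W).
On $A_n$ we have $|Y_{t_n}-Y_s|=\delta$, so the inequality of Definition
\ref{def:fail} holds. The moment conditions on $Y$, $Z$ and $w$ hold if
$\P(A_n)\to0$ fast enough.

Assertion (a) is clear. For (b), the interval $(s,t_0]$ contributes at most
$2\delta^2z_0^{2\theta-2}$ to $\||Z|^\theta\|_\bmo^2$. If $\theta<1$, this is as
small as we wish for large $z_0$.
\end{proof}

\subsection{The extremal linear equation}

Let $(B_x)_{x\ge0}$ be a Brownian motion and $\nu\in\{-\frac12,\frac12\}$. Define
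\[
 N_x:=B_x+\nu x,\qquad R_x:=\max_{[0,x]}N-N_x,\qquad
 \sigma_\ell:=\inf\{x:R_x=\ell\},\qquad\rho_x:=e^{B_x-x/2}.
\]
On $\{\sigma_\ell>n\}$, each increment $N_j-N_{j-1}$ with integer $j\le n$
exceeds $-\ell$. Hence
\begin{equation}\label{eq:exptail}
 \P(\sigma_\ell>n)\le Ce^{-cn},\quad\text{uniformly for bounded }\ell.
\end{equation}
Fix $p_1>1$, let $\psi:=\psi_{\nu,p_1}$, and put
\[
 U:=\rho^{q_1-1}\psi(R),\qquad
 v:=\rho^{q_1-1}\big[(q_1-1)\psi(R)-\psi'(R)\big].
\]
By It\^o's formula and \eqref{eq:psi},
\begin{equation}\label{eq:U}
 dU=v\,(dB-dx),\qquad U_0=1.
\end{equation}
The running maximum does not contribute, because $\psi'(0)=0$. For
$\ell\le\ell_\nu(p_1)$, $m>1$ and $n>0$ let
\[
 \tau_m:=\inf\{x:\rho_x^{q_1-1}=m\},\qquad
 \sigma:=\sigma_\ell\wedge\tau_m\wedge n.
\]
On $[0,\sigma]$ we have $0\le U\le m$ and $0\le v\le Cm$, where $C$ is locally
bounded in $p_1$.

\begin{lemma}\label{lem:extremal}
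\begin{enumerate}[{\rm(a)}]
\item For every $\vare>0$ there are $\ell<\ell_\nu(p_1)$, $m$ and $n$ such that
 $\|U_\sigma\|_{p_1}\le\vare$.
\item If $\ell=\ell_\nu(p_1)$ and $p\ge1$, then
 $\E U_\sigma^p\le m^{p-p_1}+m^p\,\P(\sigma_\ell>n)$.
\item If $\nu=-\frac12$, then the conditional expectation of
 $(\sigma_\ell-\tau)^+$ at any stopping time $\tau$ is at most
 $2\Lambda(e^\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:U}, $\rho U=\rho^{q_1}\psi(R)$ is a local martingale. It is
non-negative up to $\sigma_{\ell_\nu(p_1)}$, so
\begin{equation}\label{eq:super}
 \E\,\rho_\tau^{q_1}\psi(R_\tau)\le1
 \quad\text{for all stopping times }\tau\le\sigma_{\ell_\nu(p_1)}.
\end{equation}

(a) Let $\ell<\ell_\nu(p_1)$. Then $\E\rho_\tau^{q_1}\le1/\psi(\ell)$ for
$\tau\le\sigma_\ell$. As $\ell_\nu$ is continuous, such a bound also holds for a
slightly larger exponent than $q_1$. Hence the variables
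$U_\sigma^{p_1}\le\rho_\sigma^{q_1}$ are uniformly integrable, and as
$m,n\to\infty$,
\[
 \E U_\sigma^{p_1}\to\psi(\ell)^{p_1}\E\rho_{\sigma_\ell}^{q_1}
 \le\psi(\ell)^{p_1-1}.
\]
The right-hand side tends to zero as $\ell\uparrow\ell_\nu(p_1)$.

(b) On $\{\sigma=\sigma_\ell\}$ we have $U_\sigma=0$. On $\{\sigma=\tau_m\}$ we
have $\rho_\sigma^{q_1}=m^{p_1}$ and $U_\sigma^p\le m^p\psi(R_\sigma)$, so by
\eqref{eq:super} this event contributes at most $m^{p-p_1}$. On the remaining
event, $\sigma_\ell>n$ and $U_\sigma\le m$.

(c) The function $H(y):=2(\ell-y+e^{-\ell}-e^{-y})$ satisfies
$\frac12(H''+H')=-1$ and $H'(0)=H(\ell)=0$. So $H(R_x)+x$ is a martingale up to
$\sigma_\ell$. Finally, $0\le H\le H(0)=2\Lambda(e^\ell)$ on $[0,\ell]$.
\end{proof}

To transfer these objects to $[t_0,T]$, take a constant $b>0$ with
$b^2(T-t_0)\ge n$ and put
\begin{equation}\label{eq:clock}
 x=b^2(r-t_0),\qquad B_x=b(W_r-W_{t_0}),\qquad V_r=b\,v_x,\qquad
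 \bar\sigma=t_0+\sigma/b^2.
\end{equation}
Then \eqref{eq:U} becomes $dU=-bV\,dr+V\,dW$ on $[t_0,\bar\sigma]$.

\subsection{Proof of part (i)}

Let $c_\theta:=2^\theta L/(1+\theta)$ and $g(z):=c_\theta|z|^\theta z$. Since
$g'(z)=L(2|z|)^\theta$, Jensen's inequality gives
$|g(z)-g(z')|\le L(|z|+|z'|)^\theta|z-z'|$. So (C1) holds.

Fix $\vare>0$, and apply Lemma \ref{lem:extremal}(a) with $\nu=-\frac12$ and
$p_1=p$. By \eqref{eq:zeros} we have $\ell<\log p$, so that
\begin{equation}\label{eq:slack}
 \Lambda(e^\ell)<\kappa_\theta L^2\gamma^2.
\end{equation}
It suffices to find a pair with $\omega\le4\vare\delta$ that satisfies the
condition of Lemma \ref{lem:glue}(b).

\smallskip
\textbf{Case $\theta\ge\sqrt2-1$.} Here $\kappa_\theta=4^\theta/2$. Use
\eqref{eq:clock} with $b:=g'(k)=L(2k)^\theta$, where $k$ is large, and let
$Z^\pm:=(k\pm\delta V)1_{(t_0,\bar\sigma]}$. Since $V$ is bounded,
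$Y_T^+-Y_T^-=2\delta U_\sigma+o(\delta)$ in $L_\infty$ as $\delta\to0$. By Lemma
\ref{lem:extremal}(c) and \eqref{eq:slack},
\[
 \||Z^\pm|^\theta\|_\bmo^2
 \le(k+\delta\|V\|_\infty)^{2\theta}\,\frac{2\Lambda(e^\ell)}{b^2}
 \ \xrightarrow[\delta\to0]{}\ \frac{\Lambda(e^\ell)}{\kappa_\theta L^2}<\gamma^2.
\]
So every sufficiently small $\delta$ will do.

\smallskip
\textbf{Case $\theta<\sqrt2-1$.} Here $\kappa_\theta L^2=c_\theta^2$. We take a
large gap, and let the two solutions move in turns. For $\Delta>0$ let
$\tilde v$ be equal to $v_j:=v_{j\Delta\wedge\sigma}\vee\Delta$ on
$(j\Delta,(j+1)\Delta]$. As $v$ is continuous, non-negative and bounded on
$[0,\sigma]$, we can fix $\Delta$ so small that
\[
 \Big\|1+\int_0^\sigma\tilde v\,(dB-dx)\Big\|_p\le2\vare
 \quad\text{and}\quad
 \Lambda(e^\ell)+\frac\Delta2<c_\theta^2\gamma^2.
\]
Define
\[
 b_j:=\big(c_\theta(2\delta v_j)^\theta\big)^{1/(1-\theta)},\qquad
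 V_j:=2\delta v_jb_j,
\]
so that $c_\theta V_j^\theta=b_j$ and $g(V_j)=b_jV_j$.

We construct $B$ from $W$ recursively. Let $r_0:=t_0$ and
$r_{j+1}:=r_j+\Delta/b_j^2$, and on $(r_j,r_{j+1}]$ let $dx=b_j^2\,dr$ and
$dB=b_j\,dW$. Since $b_j$ is a function of the path of $B$ up to $j\Delta$, it is
$\cF_{r_j}$-measurable. Hence $B$ is a Brownian motion in the time-changed
filtration. Because $v_j\ge\Delta$, for large $\delta$ the clock $x$ reaches $n$
before time $T$.

Until the clock reaches $\sigma$, put on $(r_j,r_{j+1}]$
\[
 (Z^+,Z^-):=\begin{cases}(V_j,0)&\text{if $j$ is even},\\
 (0,-V_j)&\text{if $j$ is odd},\end{cases}
\]
and afterwards put $Z^\pm:=0$. Since $g$ is odd, in both cases
\[
 d(Y^+-Y^-)=V_j\,dW-b_jV_j\,dr=2\delta\,\tilde v\,(dB-dx).
\]
Thus $\omega\le4\vare\delta$. Moreover, $|Z^\pm|^{2\theta}dr$ equals
$c_\theta^{-2}dx$ on every second cell of the clock and vanishes on the others.
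In an interval of length $y$ these cells occupy at most $(y+\Delta)/2$. Lemma
\ref{lem:extremal}(c) therefore gives
\[
 \||Z^\pm|^\theta\|_\bmo^2
 \le c_\theta^{-2}\Big(\Lambda(e^\ell)+\frac\Delta2\Big)<\gamma^2.
\]
This proves part (i). \qed

\subsection{Proof of part (ii)}

\textbf{Step 1: The generator.} We construct an odd continuous $g$ with
$|g'(z)|\le L(1+2|z|)$ almost everywhere, which implies (C1), such that
\begin{equation}\label{eq:g}
 g(z)=b_k\big(z-\tfrac32k\big)\quad\text{on }[k-\tfrac18,\tfrac32k],\qquad
 b_k:=L\big(2k+\tfrac14\big),
\end{equation}
for all $k$ in an unbounded set. Suppose that $g$ is defined on $[0,z_0]$ and
$g(z_0)=0$; we start with $z_0=0$. For large $k$,
\[
 b_k\big(\tfrac k2+\tfrac18\big)=L\big(k^2+\tfrac38k+O(1)\big)
 \le L\big(k^2+\tfrac34k+O(1)\big)=\int_{z_0}^{k-1/8}L(1+2z)\,dz.
\]
So the value prescribed at $k-\frac18$ can be reached with an admissible slope.
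The slope $b_k$ is admissible on $[k-\frac18,\frac32k]$, and $g(\frac32k)=0$. We
then repeat the construction from $z_0=\frac32k$.

\smallskip
\textbf{Step 2: The parameters.} For large $k$ as in \eqref{eq:g}, use
\eqref{eq:clock} with $\nu=\frac12$, $b=b_k$, and
\[
 \ell:=LD\Big(1+\frac1{16k}\Big),\quad p_1:=\Theta^{-1}(\ell),\quad
 m:=e^{k^{3/2}},\quad n:=b^2(T-t_0),\quad\delta:=\frac1{k^2m}.
\]
Then $\ell=\ell_{1/2}(p_1)$ and $p_1\to\posc$ as $k\to\infty$. Since $\Theta$ is
increasing and locally Lipschitz, $p_1\ge\posc+c/k$.

\smallskip
\textbf{Step 3: The pair.} Let $\eta:=k^{-2}$, let
$j_x:=\lfloor\frac1{2\eta}\max_{[0,x]}N+\frac12\rfloor$, and let
$\varsigma_x:=(-1)^{j_x}$. The process $\varsigma(N-2\eta j)$ is continuous,
because $N=(2j-1)\eta$ at the moment when $j_x$ jumps to the value $j$. Hence
\[
 \Big|\int_0^x\varsigma\,dN\Big|=|N_x-2\eta j_x|\le R_x+\eta.
\]
Define $Z^\pm:=(k\varsigma\pm\delta V)1_{(t_0,\bar\sigma]}$, with $\varsigma$
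read on the clock \eqref{eq:clock} and taken left-continuous. For large $k$ we
have $\delta|V|\le Cb/k^2\le\frac18$. By \eqref{eq:g} and the oddness of $g$,
\[
 g(Z^\pm)=-\tfrac12bk\varsigma\pm\delta bV\quad\text{on }(t_0,\bar\sigma].
\]
Since $dN=b\,dW+\frac12b^2dr$, it follows that
\[
 Y^\pm=\frac kb\int\varsigma\,dN\pm\delta U
\]
up to $\bar\sigma$, and $Y^\pm$ is constant afterwards. Therefore, for large $k$,
\[
 |Y^\pm|\le\frac kb(\ell+\eta)+\delta m
 =\frac D2\cdot\frac{16k+1}{16k+2}+O(k^{-2})\le\frac D2.
\]

\smallskip
\textbf{Step 4: The defect.} We have $n\ge ck^2$ and $\log m=k^{3/2}$. So Lemma
\ref{lem:extremal}(b) and \eqref{eq:exptail} give
$\E U_\sigma^p\le2m^{p-p_1}$ for large $k$. Hence
$\omega=2\delta\|U_\sigma\|_p\le m^{-p_1/p}$. For $\alpha\ge p/\posc$ we obtain
\[
 \frac{\omega^\alpha}\delta\le k^2m^{1-p_1/\posc}\le k^2e^{-c\sqrt k}
 \longrightarrow0.
\]
Lemma \ref{lem:glue}(a) completes the proof. \qed

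\section{Outlook}

The pairs in the last proof also show that the range $LD<\Theta(p)$ in Theorem
\ref{thm:stability} is exact for $K\ge L>0$. All our thresholds refer to the
full class of generators given by (C1), and a particular equation may behave
better. For instance, if $f(z)=|z|^2/2$ and $\xi$ is bounded, then
$Y_t=\log\E_te^\xi$ is a Lipschitz function of $\xi$ in every $L_p$, on sets of
uniformly bounded terminal values. We have not determined the thresholds within
the subclass of convex generators.

\section{Appendix: An inequality between means}

The following lemma belongs to the comparison theory of generalized logarithmic
means and power means, cf.\ \cite{Pit}. We give a direct proof.

\begin{lemma}\label{lem:means}
For $\theta\in(0,1]$ and $a,b\ge0$,
\[
 4^\theta\Big(\int_0^1(\lambda a+(1-\lambda)b)^\theta d\lambda\Big)^2
 \le\kappa_\theta\,(a^{2\theta}+b^{2\theta}).
\]
\end{lemma}

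\begin{proof}
By symmetry, homogeneity and continuity, we may take $a=1$ and $b=x^{1/\theta}$
with $0<x<1$. Denote the integral by $A_\theta$. For fixed $x$, it is an average
of weighted power means of $1$ and $x$ of order $1/\theta$, so it is
non-increasing in $\theta$. On the other hand,
\[
 (1+\theta)A_\theta=1+\frac{1-x}{x^{-1/\theta}-1}
\]
is increasing in $\theta$. It therefore suffices to treat
$\theta_0=\sqrt2-1$, where the two branches of $\kappa_\theta$ agree. There the
claim reads $(1+\theta_0)A_{\theta_0}\le\sqrt{1+x^2}$. Since
$1/\theta_0=2+\theta_0$, this is equivalent to
\begin{equation}\label{eq:series}
 x^2+(1-x)\big(1+\sqrt{1+x^2}\big)\le x^{-\theta_0}.
\end{equation}
Put $y:=1-x$. From $1+x^2=2(1-\frac y2)^2+\frac{y^2}2$ we get
\[
 \sqrt{1+x^2}\le\sqrt2\Big(1-\frac y2\Big)+\frac{y^2}{4\sqrt2\,(1-y/2)}.
\]
So the left-hand side of \eqref{eq:series} is at most
\[
 1+\theta_0y+\Big(1-\frac1{\sqrt2}\Big)y^2
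 +\frac{\sqrt2}8\sum_{n\ge3}2^{3-n}y^n.
\]
The binomial series $(1-y)^{-\theta_0}=\sum_nc_ny^n$ has the same first three
coefficients. Moreover, $c_3=\sqrt2/6$, and
$c_{n+1}/c_n=(n+\theta_0)/(n+1)>\frac12$ for $n\ge3$. Comparing the two series
term by term proves \eqref{eq:series}.
\end{proof}

\end{document}
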